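# Sharp stability and instability of rotating and extremal BTZ black holes in new massive gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the late-time behavior of general normalizable perturbations of BTZ black holes in new massive gravity, without any symmetry or mode ansatz. Let $M^2=m^2\ell^2+1/2$. For $M>1$ every non-extremal black hole is linearly stable, and the sharp decay rate is $(M-1)(r_+-r_-)/\ell^2$. At the critical point $M=1$ the curvature perturbation decays under Brown–Henneaux boundary conditions, while logarithmic boundary conditions lead to an instability. On the extremal black hole with $M>1$, perturbations decay as $t^{1-M}$ outside the horizon, but the tidal force on the horizon behaves as $t^{(5-M)/2}$. It therefore grows for $1/2<m^2\ell^2<49/2$. We construct exact vacuum solutions showing that this growth persists in the nonlinear theory.

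Keywords: new massive gravity; BTZ black hole; linear stability; horizon instability

## 1. Introduction

The BTZ black hole [1] of pure three-dimensional Einstein gravity cannot ring, since that theory has no local excitations. This changes when the graviton is given a mass. Topologically massive gravity (TMG) [2] carries one helicity, and the parity-even new massive gravity (NMG) [3] carries both. The BTZ metrics solve both theories, so their stability becomes a dynamical question.

This question has been studied mode by mode. For TMG, the quasinormal modes were found by Sachs and Solodukhin [4], and mode stability was examined in [5]. Myung, Kim, Moon and Park [6] treated the non-rotating black hole in NMG. They constructed two towers of damped modes and argued for $s$-mode stability when $m^2\ell^2\ge1/2$, leaving the critical point $m^2\ell^2=1/2$ unsettled. Moon and Myung [7] found an $s$-mode instability below this value. The quasinormal frequencies are also known on the rotating background [8, 9]. In contrast, Jafari and Soltanpanahi [10] reported an extra mode which would make the black hole unstable above the critical value as well.

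Tensor modes of the extremal black hole were discussed in [11]. Its horizon instability, of the type discovered by Aretakis [12], was studied for a scalar field by Gralla, Ravishankar and Zimmerman [13], who obtained the rate on the horizon numerically and heuristically.

A list of modes does not control a general perturbation, because one also needs completeness and estimates uniform in the angular momentum. In this work we bypass the mode expansion and obtain four results.

1. On every non-extremal black hole we find the leading late-time term of every smooth normalizable solution. This proves linear stability for $m^2\ell^2>1/2$ with the optimal rate, and it excludes the mode of [10].
2. At the critical point we show that the outcome is decided by the boundary condition, and we find the optimal rate in the stable case.
3. On the extremal black hole we find the tails on and off the horizon. They reveal a second threshold, $m^2\ell^2=49/2$, below which the curvature itself grows.
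4. We realize this growth by exact solutions of the nonlinear field equations.

The argument converts the massive graviton into scalar fields by means of a frame of Killing vectors; a related decoupling appears in [8]. We then use the method of images, as in [13], but apply it to a smooth source. The whole late-time behavior is then fixed by one smooth tensor on a compact part of AdS$_3$. Our exact solutions are assembled from the AdS waves of [14].

Section 2 sets up the problem and section 3 derives the image formula. Sections 4, 5 and 6 treat the non-extremal black hole, the critical point and the extremal black hole. Section 7 gives the exact solutions, and section 8 discusses the results. Two facts about scalar fields are proved in the appendices. We set $\ell=1$ throughout.

## 2. New massive gravity

The action is

$$
I=\frac1{16\pi G}\int d^3x\sqrt{-g}\Big[R-2\lambda-\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)\Big]. \tag{1}
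$$

Its field equation is $G_{\mu\nu}+\lambda g_{\mu\nu}-K_{\mu\nu}/2m^2=0$, where

$$
K_{\mu\nu}=2\Box R_{\mu\nu}-\tfrac12(\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box)R-8R_{\mu\rho}R^\rho{}_\nu+\tfrac92RR_{\mu\nu}+\big(3R_{\rho\sigma}R^{\rho\sigma}-\tfrac{13}8R^2\big)g_{\mu\nu}. \tag{2}
$$

Metrics with $R_{\mu\nu}=-2g_{\mu\nu}$ are solutions when $\lambda=-1-1/4m^2$. We assume $m^2>-1/2$ and $m^2\ne0$, and define

$$
M=\sqrt{m^2+\tfrac12},\qquad w=\frac{M-1}2,\qquad \Delta=M+3. \tag{3}
$$

For $g=\bar g+h$, let $S=S[h]$ be the linearization of $R_{\mu\nu}+2g_{\mu\nu}$. This tensor is gauge invariant, and in three dimensions it determines the whole curvature perturbation. The trace of the field equation gives $M^2\,\delta R=0$. The Bianchi identity and (2) then reduce the linearized fourth order equation to

$$
S^\mu{}_\mu=0,\qquad \nabla^\mu S_{\mu\nu}=0,\qquad (\Box+3-M^2)S_{\mu\nu}=0. \tag{4}
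$$

The background is the BTZ metric with $r_+>0$ and $0\le r_-\le r_+$,

$$
\bar g=-N^2dt^2+\frac{dr^2}{N^2}+r^2\Big(d\phi-\frac{r_+r_-}{r^2}dt\Big)^2,\qquad N^2=\frac{(r^2-r_+^2)(r^2-r_-^2)}{r^2}. \tag{5}
$$

We write $a=r_+-r_-$ and $b=r_++r_-$. Locally $\bar g$ takes the Poincaré form

$$
\bar g=\frac{dz^2-dU\,dV}{z^2},\qquad \zeta\equiv z^2. \tag{6}
$$

**Non-extremal coordinates.** For $a>0$ we define

$$
y^2=\frac{ab}{r^2-r_-^2},\qquad
\begin{aligned}
p&=a(t+\phi)+\tfrac12\ln(1-y^2)\equiv a(\tau+\varphi),\\
q&=b(t-\phi)+\tfrac12\ln(1-y^2)\equiv b(\tau-\varphi).
\end{aligned} \tag{7}
$$

Then $\bar g=\big(dy/y-\tfrac12dp-\tfrac12dq\big)^2-dp\,dq/y^2$. This is (6) with

$$
U=-e^{-p},\qquad V=-e^{-q},\qquad \zeta=y^2e^{-p-q}. \tag{8}
$$

**Extremal coordinates.** For $a=0$ we define $x=(r^2-r_+^2)/b$, $p=t+\phi-1/2x$ and $q=b(t-\phi)+\ln x$. Then

$$
\bar g=\tfrac14dq^2+dp\,(dx-x\,dq). \tag{9}
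$$

We also put $y^2=r_+/(r_++x)$, $\tau+\varphi=p$ and $b(\tau-\varphi)=q+2\ln y$. There are two useful Poincaré charts, and they have the same orientation:

$$
U=p,\qquad V=-xe^{-q},\qquad \zeta=e^{-q}, \tag{10}
$$

$$
U=-\frac1p,\qquad V=-e^{-q}\Big(x+\frac1p\Big),\qquad \zeta=\frac{e^{-q}}{p^2}\qquad(p>0). \tag{11}
$$

In both cases infinity is at $y=0$, and the metric is regular at the future horizon $y=1$. The identification is $\gamma:\varphi\mapsto\varphi+2\pi$. The function $\tau$ is a time function, since $\bar g^{-1}(d\tau,d\tau)$ equals $-y^2/ab$ for $a>0$ and $-y^2(2-y^2)/b^2$ for $a=0$. We work on

$$
\mathcal D=\{\tau\ge0,\ 0<y\le1\}.
$$

In the charts (8) and (11) the exterior is the past light cone of the origin, namely $U,V<0$ and $\zeta\le UV$.

**Boundary condition.** Near infinity, solutions of (4) have the two branches $y^{-1\pm M}$. We call a linearized solution *admissible* if it is smooth on $\mathcal D$ and, for some $\delta>0$,

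$$
S_{\mu\nu}=O(y^{-1-M+\delta}). \tag{12}
$$

Here the components refer to $(\tau,\varphi,y)$. The bound is required on each bounded time interval, and also after any number of derivatives $\partial_\tau$, $\partial_\varphi$, $y\partial_y$. It says only that the non-normalizable branch is absent.

In the same sense, Brown–Henneaux perturbations obey $h_{\mu\nu}=O(1)$, and the logarithmic perturbations of the critical point [15] obey $h_{\mu\nu}=O(\ln y)$. Both are admissible.

**Massless sector.** Suppose that $a>0$ and $S[h]=0$. On the universal cover $h=\mathcal L_\xi\bar g$ for some vector field $\xi$ [16], and $\gamma^*\xi-\xi$ is a Killing field. On the six Killing fields, $\gamma^*$ has the eigenvalues $1,1,e^{\pm2\pi a},e^{\pm2\pi b}$, and the fixed ones are $\partial_p,\partial_q$. Adding a Killing field to $\xi$, we may therefore assume that $\gamma^*\xi-\xi$ is a combination of $\partial_p$ and $\partial_q$.

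Subtracting multiples of $(\tau+\varphi)\partial_p$ and $(\tau-\varphi)\partial_q$ then makes $\xi$ periodic. These two vector fields generate $\partial_a\bar g$ and $\partial_b\bar g$, the variations of the black hole parameters.

A transverse traceless tensor obeys $S[h]=-\frac12(\Box+2)h$. Hence for $M\neq1$ every linearized solution has the form

$$
h=\mathcal L_\xi\bar g+\delta a\,\partial_a\bar g+\delta b\,\partial_b\bar g-\frac2{M^2-1}\,S. \tag{13}
$$

The first term includes the boundary gravitons. It remains to control $S$.

**AdS waves.** We will use the following result of [14]. The metric

$$
g=\frac{dz^2-dU\,dV+H(V,z)\,dV^2}{z^2} \tag{14}
$$

has $R_{\mu\nu}+2g_{\mu\nu}=-\frac12(H_{zz}-H_z/z)\,(dV^2)_{\mu\nu}$. For arbitrary functions $\mathcal F,\mathcal F_1$ it solves the full field equation when

$$
H=z^{M+1}\mathcal F(V),\qquad\text{or, if }M=1,\qquad H=z^2\big[\mathcal F(V)\ln z+\mathcal F_1(V)\big]. \tag{15}
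$$

Since these families are linear, they also solve the linearized equation. The same holds with $U$ and $V$ exchanged.

## 3. Massive graviton as a sum over images

Orient spacetime by $\epsilon=dU\wedge dz\wedge dV/2z^3$, and let $(\mathcal CS)_{\mu\nu}=\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha S_{\beta\nu}$. This operator preserves symmetric transverse traceless tensors, and on them $\mathcal C^2=\Box+3$. Every admissible solution of (4) therefore splits into two admissible parts,

$$
S=S^++S^-,\qquad S^\pm=\tfrac12(S\pm M^{-1}\mathcal CS),\qquad \mathcal CS^\pm=\pm MS^\pm. \tag{16}
$$

We treat $S^+$. Exchanging $U$ and $V$ gives the argument for $S^-$.

On the cover we introduce the Killing fields

$$
L_{-1}=\partial_U,\qquad L_0=U\partial_U+\tfrac12z\partial_z,\qquad L_1=U^2\partial_U+Uz\partial_z+z^2\partial_V. \tag{17}
$$

Their only nonzero inner products are $L_0\cdot L_0=1/4$ and $L_1\cdot L_{-1}=-1/2$, so they form a frame. The associated one-forms are $-\theta_i/2\zeta$, with

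$$
\theta_{-1}=dV,\qquad \theta_0=U\,dV-\tfrac12d\zeta,\qquad \theta_1=U^2dV-U\,d\zeta+\zeta\,dU. \tag{18}
$$

Taking exterior derivatives gives $\nabla_\mu L_{i\nu}=\epsilon_{\mu\nu\rho}L_i^\rho$. This equation characterizes the span of the $L_i$. Thus $\gamma$, and also the change from chart (10) to chart (11), act on the frame by constant matrices.

Using $\Box L_i=2L_i$ and the Leibniz rule, we find

$$
\Box\big[S^+(L_i,L_j)\big]=\big[(\Box+4\mathcal C+6)S^+\big](L_i,L_j)=\Delta(\Delta-2)\,S^+(L_i,L_j). \tag{19}
$$

The terms with one derivative on $S^+$ give $4\mathcal C$, and the terms containing $\Box L$ give $4$. The term with one derivative on each $L$ gives $2$, by tracelessness. Each frame component is therefore a scalar field of dimension $\Delta=M+3$.

By (12) these scalars are $O(z^{2-\Delta+\delta})$. Appendix I then shows that $S^+(L_i,L_j)=z^\Delta\psi_{ij}$, where $\psi_{ij}$ is smooth in $(U,V,\zeta)$ up to $\zeta=0$ and satisfies

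$$
\mathcal P\psi_{ij}=0,\qquad \mathcal P=\partial_U\partial_V-\zeta\partial_\zeta^2-\Delta\,\partial_\zeta. \tag{20}
$$

Unlike the tensor equation, (20) can be localized without regard to constraints. Choose a smooth function $\chi(\tau)$ equal to $0$ for $\tau\le1/3$ and to $1$ for $\tau\ge2/3$. Choose also a smooth, compactly supported $\chi_1(\varphi)$ with $\sum_n\chi_1(\varphi+2\pi n)=1$, and put

$$
f_{ij}=\chi_1\,\mathcal P(\chi\psi_{ij}).
$$

We use chart (8) for $a>0$. For $a=0$ we use chart (11) and take $\chi_1$ supported in $\varphi\ge3$. The source $f_{ij}$ is smooth and compactly supported in the exterior, and we extend it smoothly a short distance through the horizon.

Appendix II provides a retarded solution of $\mathcal P\tilde\psi_{ij}=f_{ij}$ which is smooth on all of $\mathbb R^2\times\{\zeta\ge0\}$. It vanishes when $U$ or $V$ lies below its range on the support of the source. Let $S_0^+$ be the tensor with frame components $z^\Delta\tilde\psi_{ij}$. In the extremal case it vanishes for $p<2$, and we extend it by zero to $p\le0$.

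The sum $\sum_n(\gamma^n)^*S_0^+$ is locally finite by this support property. The operator which acts as $\Box-\Delta(\Delta-2)$ on frame components commutes with $\gamma^*$. Hence the sum and $\chi S^+$ have the same source, and both vanish for $\tau<1/3$. By the uniqueness statement of Appendix II they agree on $\mathcal D$.

Finally, $S_0^+$ is a linear combination, with constant coefficients, of the tensors $z^{\Delta-4}\tilde\psi_{ij}\theta_k\theta_l$. In (18) the form $dU$ occurs only with a factor $\zeta$. The same is true of $dV$ for the other helicity. Adding the two helicities, we arrive at the basic formula.

**Image formula.** *For every admissible solution,*

$$
S=\sum_{n\in\mathbb Z}(\gamma^n)^*\big(z^{M-1}\sigma\big)\qquad\text{on }\mathcal D\cap\{\tau\ge1\}. \tag{21}
$$

*The components of $\sigma$ in the coordinates $(U,V,\zeta)$ are smooth, they vanish if $U<-C$ or $V<-C$, and $\sigma_{UV}$ is divisible by $\zeta$.*

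Here and below $C$ denotes a constant whose value may change. Only the compact set $-C\le U,V\le0$, $0\le\zeta\le UV$ enters (21), and all derivatives of $\sigma$ are bounded there. These bounds are controlled by finitely many derivatives of the scalars $\psi_{ij}$ on $0\le\tau\le1$. The same is true of the constants in the estimates of sections 4–6.

## 4. Late-time behavior of the non-extremal black hole

From (8) we have $z^{M-1}=y^{M-1}e^{-w(p+q)}$ and

$$
dU=e^{-p}dp,\qquad dV=e^{-q}dq,\qquad d\zeta=e^{-p-q}\big[d(y^2)-y^2dp-y^2dq\big].
$$

After removing the factor $y^{M-1}$, each component of $z^{M-1}\sigma$ in the coordinates $(p,q,y^2)$ is a sum of terms $e^{-\alpha p-\beta q}f$. The function $f$ is bounded together with all its derivatives, and it vanishes unless $p,q\ge-C$. The exponents are as follows.

| term | $\sigma_{VV}$ | $\sigma_{UU}$ | $\sigma_{V\zeta}$ | $\sigma_{U\zeta}$ | $\sigma_{UV},\ \sigma_{\zeta\zeta}$ |
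|---|---|---|---|---|---|
| $(\alpha-w,\ \beta-w)$ | $(0,2)$ | $(2,0)$ | $(1,2)$ | $(2,1)$ | $(2,2)$ |

The images of a point have $q_n=bs_n$ and $p_n=a(2\tau-s_n)$, where $s_n=\tau-\varphi-2\pi n$. Only $-C\le s_n\le2\tau+C$ contributes. Comparison with a geometric series gives

$$
\sum_ne^{-\alpha p_n-\beta q_n}f_n=e^{-2a\alpha\tau}\sum_ne^{-(b\beta-a\alpha)s_n}f_n=O\big(e^{-2\min(a\alpha,\,b\beta)\tau}\big), \tag{22}
$$

with an extra factor $\tau$ when $a\alpha=b\beta$.

Since $a\le b$ and $w+1>0$, the last three columns of the table contribute $O(e^{-2a(w+1)\tau})$. Indeed, whenever the extra factor occurs for them, the exponential rate is strictly larger than $2a(w+1)$.

In the first column we write $\sigma_{VV}=\sigma_{VV}(0,V,0)+O(e^{-p})$ on the contributing range. The error is of the type of the third column. For the main term, note that $b(w+2)>aw$. The sum can therefore be extended to all $n$, at a cost $O(e^{-2b(w+2)\tau})$. This produces the smooth $2\pi$-periodic function

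$$
F(s)=b^2\sum_ne^{-[b(w+2)-aw](s+2\pi n)}\,\sigma_{VV}\big(0,-e^{-b(s+2\pi n)},0\big). \tag{23}
$$

If $a(w+2)>bw$, the second column produces a function $\tilde F$ in the same way. Its errors are of the type of the fourth column, together with a tail $O(e^{-2a(w+2)\tau})$. If $a(w+2)\le bw$, the whole column is $O(\tau e^{-2a(w+2)\tau})$ and we set $\tilde F=0$. Termwise differentiation preserves all these estimates. We have proved the following.

**Result 1.** *Let $r_-<r_+$ and $M>0$. For every admissible solution there are smooth $2\pi$-periodic functions $F$ and $\tilde F$ such that*

$$
\begin{aligned}
S=y^{M-1}\Big[\,&e^{-(M-1)a\tau}F(\tau-\varphi)\,(d\tau-d\varphi)^2\\
&+e^{-(M-1)b\tau}\tilde F(\tau+\varphi)\,(d\tau+d\varphi)^2+O\big(e^{-(M+1)a\tau}\big)\Big].
\end{aligned} \tag{24}
$$

*The remainder refers to components in $(\tau,\varphi,y^2)$. It is uniform from the horizon to infinity, and the same bound holds for its derivatives of any order.*

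Every pair $(F,\tilde F)$ occurs, even with zero remainder. To see this, note that $ye^{-a\tau}=z\,e^{(1-a/b)q/2}$. The first term of (24) thus has the form $z^{M-1}\mathcal F(V)dV^2$, which is the curvature of a wave (15). The second term is similar.

For $M>1$, Eqs. (13) and (24) give linear stability. *Every admissible perturbation is a diffeomorphism, plus a change of mass and spin, plus a term decaying as $e^{-(M-1)(r_+-r_-)\tau}$.* This rate is attained outside the proper linear subspace $F=0$.

For $M<1$, solutions with $\tilde F\ne0$ grow as $e^{(1-M)(r_++r_-)\tau}$, and none grows faster. These solutions are normalizable, but their falloff is slower than the Brown–Henneaux one.

The Fourier components of $F$ and $\tilde F$ have the frequencies $k-i(M-1)a$ and $-k-i(M-1)b$, in agreement with [4, 6, 8]. For $M>1$, Eq. (24) shows that no massive mode of any angular momentum has $\operatorname{Im}\omega>-(M-1)a$. In particular, the unstable mode reported in [10] cannot be a regular solution.

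One can also see directly why it fails. The source-free branch of Eq. (52) in [10] contains

$$
{}_2F_1\big(\tfrac12M(M+1),\ \tfrac12(M^2+M-2);\ 1+M;\ u^2\big),
$$

in ingoing coordinates with the horizon at $u=1$. For $M>1$ its Taylor coefficients are positive and behave as $n^{M^2-3}$. Its first derivative therefore diverges at the horizon.

## 5. Late-time behavior at the critical point

The derivation of (24) remains valid at $M=1$, where it reads

$$
S=F(\tau-\varphi)(d\tau-d\varphi)^2+\tilde F(\tau+\varphi)(d\tau+d\varphi)^2+O(e^{-2a\tau}). \tag{25}
$$

We now relate $F$ and $\tilde F$ to the boundary condition.

By section 3, the components of $S$ are smooth in $(U,V,\zeta)$ when $M=1$. The trace condition and the $V$-component of the divergence condition in (4) are

$$
S_{UV}=\zeta S_{\zeta\zeta},\qquad \partial_US_{VV}+\partial_VS_{UV}=2\zeta\,\partial_\zeta S_{\zeta V}. \tag{26}
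$$

They imply $\partial_US_{VV}=0$ at $\zeta=0$. The boundary value of $S_{qq}$ therefore depends only on $q$, and (25) identifies it with $F/b^2$. Likewise, the boundary value of $S_{pp}$ is $\tilde F/a^2$.

Next we express this boundary value through $h$, using components in $(U,V,z)$. The operator $S[\,\cdot\,]$ is invariant under translations, dilations and boosts. Every tangential derivative in it therefore comes with a factor $z$, and the terms of $S_{VV}$ without such derivatives involve only $h_{VV}$. These terms can be read off from (14). For $h_{\mu\nu}=O(\ln z)$ we get

$$
S_{VV}=-\tfrac12D(D+2)h_{VV}+O(z\ln z),\qquad D=z\partial_z. \tag{27}
$$

Integration gives $Dh_{VV}\to-S_{VV}|_{z=0}$. Thus $-F$ and $-\tilde F$ are the coefficients of $\ln y$ in the metric perturbation. Both vanish under Brown–Henneaux conditions.

To see that the remainder in (25) is then optimal, apply $\mathcal L_{L_1}$ to the logarithmic wave $\ln z\,\mathcal F(V)dV^2$. Add the diffeomorphism generated by $\zeta^2(\ln z-\frac14)\mathcal F\,\partial_U$. The logarithms cancel, as they do for the known descendant solutions of chiral TMG [17], and we obtain

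$$
h=\big(U\mathcal F+\tfrac14\zeta\mathcal F'\big)dV^2,\qquad S=-\zeta\mathcal F'dV^2-2\mathcal F\,d\zeta\,dV. \tag{28}
$$

Take $\mathcal F$ to be $e^{(2-a/b)q}$ times a nonzero periodic function of $\tau-\varphi$. Then (28) is a Brown–Henneaux solution on the black hole, and it decays exactly as $e^{-2a\tau}$.

**Result 2.** *Let $m^2=1/2$ and $r_-<r_+$. Under Brown–Henneaux conditions the curvature perturbation decays as $e^{-2(r_+-r_-)\tau}$, and this rate is sharp. Under logarithmic conditions it decays if and only if the logarithmic coefficients vanish. Otherwise it approaches the undamped waves in (25).*

The damped logarithmic descendants constructed in [6] therefore do not establish stability under logarithmic conditions. The primary logarithmic modes, which were set aside there, are admissible, and their curvature dominates at late times.

## 6. Extremal black hole

Let $a=0$ and $M>1$, and use chart (11). The support of $\sigma$ lies in $p\ge2$, $V\ge-C$. For $j\ge0$ define

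$$
g_j(s)=(-1)^je^{-(w+j+2)s}\,(\partial_V^j\sigma_{VV})(0,-e^{-s},0),\qquad P_j(s)=\sum_ng_j(s+2\pi bn). \tag{29}
$$

The $g_j$ vanish for $s<-C$, so the $P_j$ are smooth with period $2\pi b$. They satisfy

$$
P_{j+1}=-(\partial_s+w+j+2)P_j. \tag{30}
$$

This operator is injective on periodic functions. Hence all $P_j$ are nonzero if $P_0$ is.

**Outside the horizon.** Fix $x_0>0$, take $x\ge x_0$, and put $v=b(t-\phi)$. Then

$$
V=-e^{-v}\Big(1+\frac1{xp}\Big),\qquad \zeta=\frac{e^{-v}}{xp^2}.
$$

In the coordinates $(t,\phi,1/x)$ we have $dV=e^{-v}[dv+O(1/p)]$, while $dU$ and $d\zeta$ are $O(p^{-2})$ on the support. It follows that

$$
z^{M-1}\sigma=x^{-w}p^{1-M}\big[g_0(v)\,dv^2+O(e^{-wv}/p)\big], \tag{31}
$$

and this vanishes for $v<-C$.

The images satisfy $p_n=2t-v_n/b-1/2x$. Those with $v_n>bt$ contribute an exponentially small amount, since $w>0$. For the others,

$$
p_n^{1-M}=(2t)^{1-M}\Big[1+O\Big(\frac{1+|v_n|}t\Big)\Big].
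$$

The errors are summable against $e^{-wv_n}$, and the main terms sum to $P_0(v)$.

**On the horizon.** In the metric (9), the field $-\partial_x$ at fixed $p,q$ is tangent to affinely parametrized ingoing null geodesics. These all have the same energy and angular momentum. The component $S_{xx}$ is the tidal force acting on them.

In chart (11) we have $\partial_x=-e^{-q}\partial_V$. At $x=0$, with $s=q+\ln p$, the coordinates are $(U,V,\zeta)=(-1/p,\,-e^{-s},\,e^{-s}/p)$. Therefore

$$
\partial_x^j\big(z^{M-1}\sigma\big)_{xx}=p^{\,j+2-w}\big[g_j(s)+O\big(e^{-(w+j+2)s}/p\big)\big], \tag{32}
$$

and this vanishes for $s<-C$.

The images now satisfy $p_n=2\tau-q_n/b$. Those with $q_n>b\tau$ are again exponentially small. For the other contributing images, put $\bar s_n=q_n+\ln2\tau$. The support condition gives $\bar s_n\ge-C$, and $1/2\le p_n/2\tau\le2$ for large $\tau$. Moreover,

$$
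\frac{p_n}{2\tau}-1\quad\text{and}\quad s_n-\bar s_n\quad\text{are}\quad O\Big(\frac{\ln\tau+|\bar s_n|}\tau\Big).
$$

These errors are summable against the exponential factor in (32). Since $2-w=(5-M)/2$, we reach the following conclusion.

**Result 3.** *Let $r_-=r_+$ and $M>1$. For every admissible solution there is a smooth periodic function $P_0$ such that*

$$
S=x^{-w}(2t)^{1-M}\big[P_0(v)\,dv^2+O(1/t)\big]\qquad(x\ge x_0>0), \tag{33}
$$

$$
\partial_x^jS_{xx}=(2\tau)^{\,j+(5-M)/2}\Big[P_j(q+\ln2\tau)+O\Big(\frac{\ln\tau}\tau\Big)\Big]\qquad(x=0), \tag{34}
$$

*where the $P_j$ are determined by (30).*

We show in the next section that every $P_0$ occurs. For a generic solution the tidal force on the horizon is thus unbounded precisely when $M<5$, that is, when $m^2<49/2$. For larger masses its derivatives of order $j>(M-5)/2$ still grow.

The exponents have the form expected from near-horizon scaling [18]. Eqs. (33) and (34) also show that the tail seen far from the black hole determines the leading behavior on the horizon.

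## 7. Exact solutions and nonlinear instability

**The range $M\le1$.** For any $r_-\le r_+$ and $\varepsilon>0$, consider

$$
g=\bar g-\varepsilon\,(d\tau+d\varphi)^2\times
\begin{cases}(ye^{-b\tau})^{M-1},&M<1,\\ b\tau-\ln y,&M=1.\end{cases} \tag{35}
$$

In the charts (8) and (10), $ye^{-b\tau}$ equals $z$ times a function of $U$. Hence (35) is an exact solution of the type (15), with $U$ and $V$ exchanged. Such deformations of the static black hole were studied by Flory and Sachs [19].

The initial perturbation is admissible and of size $\varepsilon$. Since $\bar g_{\varphi\varphi}=r^2$, the circles of any fixed radius eventually become timelike. This takes a time of order $\ln(1/\varepsilon)$ for $M<1$, and of order $1/\varepsilon$ for $M=1$. Every $\bar g$-causal curve in $\mathcal D$ is also $g$-causal, so these closed timelike curves are visible from infinity.

**The extremal black hole.** Let $M>1$. In chart (11) a single wave (15) is not invariant under $\gamma$, and the field equation does not allow us to add its images in general. However, we can arrange that the images never overlap. Put

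$$
s=-\ln(-V)=q-\ln(x+1/p).
$$

For $x\ge0$ and $p\ge p_0=\max(2,2/b)$, we have

$$
s\circ\gamma-s=-2\pi b+\ln\frac{x+1/p}{x+1/(p+2\pi)}\le-2\pi b+\frac{2\pi}p\le-\pi b. \tag{36}
$$

Choose a smooth nonzero $\mathcal F$ supported in $[V_1,V_2]\subset(-\infty,0)$, with $\ln(V_1/V_2)<\pi b$. Define

$$
W=\begin{cases}z^{M-1}\mathcal F(V)\,dV^2,&p\ge p_0,\\0,&p<p_0,\end{cases}
\qquad\qquad g=\bar g+\sum_n(\gamma^n)^*W. \tag{37}
$$

The tensor $W$ is discontinuous only where $p=p_0$ and $V_1\le V\le V_2$. On this set $\tau$ is bounded, because $s$ and $\ln[(x+1/p_0)y^2]$ are bounded there. So $g$ is smooth for $\tau\ge\tau_0$, with $\tau_0$ large enough.

By (36), the supports of the terms in the sum are disjoint for $x\ge0$. Near each point, $g$ is therefore either the BTZ metric or a single wave (14). Hence **(37) is an exact solution** on $\tau\ge\tau_0$, $x\ge0$, for any amplitude of $\mathcal F$.

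Its tensor $R_{\mu\nu}+2g_{\mu\nu}$ is exactly the sum (21), with $\sigma=-\frac12(M^2-1)\mathcal F\,dV^2$ on $p\ge p_0$. The estimates of section 6 apply to it. The function $P_0$ can be any smooth periodic function supported, modulo its period, in an interval shorter than $\pi b$. Linear superposition and a time translation then realize every $P_0$ in Result 3.

To show that the growth is physical, we follow geodesics of $g$ itself. Between the pulses the metric is exactly BTZ. Take a light ray which enters the pulse $W$ at $V=V_1$ with tangent $-\partial_x$. Choose $p$ large and $e^{-q}=|V_2|p/2$. The ray enters at $z_0=(|V_2|/2p)^{1/2}$, at a time $\tau\sim p/2$.

The null geodesics of (14) are those of the conformally related pp-wave. With $V$ as parameter they obey

$$
z''=\tfrac12H_z,\qquad U'=z'^2+H,\qquad H=z^{M+1}\mathcal F(V), \tag{38}
$$

and $z'=0$ at entry. Across the fixed interval $[V_1,V_2]$ this gives

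$$
z=z_0\big[1+O(p^{-w})\big],\qquad U=-p^{-1}\big[1+O(p^{-w})\big].
$$

Thus $UV/\zeta=(2V/V_2)[1+O(p^{-w})]>1$, and the ray stays in $x>0$ while it crosses the pulse.

The Killing field $\partial_U$ makes $\dot V/z^2$ constant, where the dot denotes the affine derivative. Hence $\dot V=e^{-q}(z/z_0)^2$. The tidal force along the ray $X$ is then

$$
R_{\mu\nu}\dot X^\mu\dot X^\nu=-\frac{M^2-1}2\Big(\frac{|V_2|}2\Big)^{w+2}p^{(5-M)/2}\,\mathcal F(V)\big[1+O(p^{-w})\big]. \tag{39}
$$

If $\mathcal F\le0$, the light cones of $g$ contain those of $\bar g$, so these events can signal to infinity. Rescaling $\mathcal F$ makes the initial perturbation as small as we wish.

**Result 4.** *For $1/2<m^2<49/2$, NMG has exact vacuum solutions on the extremal exterior which are initially arbitrarily close to the extremal BTZ metric and converge to it at every $r>r_+$. In these solutions, light rays entering the pulses with fixed energy and angular momentum meet tidal forces growing as $\tau^{(5-M)/2}$, at events visible from infinity.*

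## 8. Discussions

The table collects the results.

| | $r_-<r_+$ | $r_-=r_+$ |
|---|---|---|
| $m^2>1/2$ | linearly stable, sharp rate $(M-1)(r_+-r_-)$ | decay $t^{1-M}$ outside, tidal force $\tau^{(5-M)/2}$ on the horizon |
| $m^2=1/2$, Brown–Henneaux | curvature decays, sharp rate $2(r_+-r_-)$ | not treated |
| $m^2=1/2$, logarithmic | unstable | unstable |
| $-1/2<m^2<1/2$ | unstable, sharp rate $(1-M)(r_++r_-)$ | unstable |

The $s$-mode criterion of [6] thus extends, with strict inequality, to all admissible perturbations of all non-extremal black holes. In the dual theory the decay rate is $4\pi T_Lw$, where $T_L=a/2\pi$ is the lower of the two temperatures and $w$ is the lower conformal weight of the massive graviton.

The criterion fails at extremality. There a positive central charge does not prevent curvature growth. Growing curvature has also been found on the horizon of the extremal planar AdS black hole [20]. In the present case the horizon is compact, and the nonlinear solution is available in closed form.

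The estimates for $S$ use only the transverse traceless equations $\mathcal CS^\pm=\pm MS^\pm$. They therefore apply to TMG, and to the massive spin-2 sector of the higher curvature theories of [9], whenever the corresponding $M$ is real and positive.

We have not proved nonlinear stability of the non-extremal black hole. At the critical point we have estimated the curvature, but not the metric in a particular gauge. The partially massless point $M=0$ also lies outside our analysis.

## Appendix I: Regularity at infinity

With $D=z\partial_z$, the equation $\Box\Phi=\Delta(\Delta-2)\Phi$ reads

$$
(D+\Delta-2)(D-\Delta)\Phi=4z^2\,\partial_U\partial_V\Phi. \tag{40}
$$

Suppose that $\Phi$, $D\Phi$ and all their $U,V$ derivatives are locally $O(z^s)$, with $s>2-\Delta$. Lowering $s$ if necessary, we may assume that $s<\Delta$ and that $\Delta-s$ is not an even integer.

Put $\Psi=(D-\Delta)\Phi$. Then

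$$
D(z^{\Delta-2}\Psi)=4z^\Delta\partial_U\partial_V\Phi,\qquad z^{\Delta-2}\Psi\to0\quad\text{as }z\to0.
$$

Integration from $z=0$ gives $\Psi=O(z^{s+2})$. Next we integrate $D(z^{-\Delta}\Phi)=z^{-\Delta}\Psi$ from a fixed $z>0$. This shows that $\Phi$ and $D\Phi$ are $O(z^{\min(s+2,\Delta)})$. The same argument applies to their $U,V$ derivatives.

After finitely many steps, $\psi=z^{-\Delta}\Phi$, $D\psi$ and all their $U,V$ derivatives are bounded. In terms of $\psi$, Eq. (40) is $\mathcal P\psi=0$, or

$$
\partial_\zeta(\zeta^\Delta\partial_\zeta\psi)=\zeta^{\Delta-1}\partial_U\partial_V\psi.
$$

Since $\zeta^\Delta\partial_\zeta\psi\to0$, we obtain

$$
\partial_\zeta\psi(U,V,\zeta)=\int_0^1u^{\Delta-1}(\partial_U\partial_V\psi)(U,V,u\zeta)\,du. \tag{41}
$$

By induction, (41) bounds all $\zeta$ derivatives of $\psi$. Hence $\psi$ is smooth up to $\zeta=0$.

## Appendix II: Retarded solution and uniqueness

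Let $f(U,V,\zeta)$ be smooth and compactly supported on $\zeta\ge0$. Put $\mathcal J(u)=u^{1-\Delta}J_{\Delta-1}(u)$, and introduce the self-inverse Hankel transform

$$
\hat f(U,V,\kappa)=\int_0^\infty f\,\mathcal J(\kappa z)\,z^{2\Delta-1}dz.
$$

It turns $\mathcal P$ into $\partial_U\partial_V+\kappa^2/4$. Repeated integration by parts shows that $\hat f$ and its $U,V$ derivatives decrease faster than any power of $\kappa$. The retarded solution of $\mathcal P\psi=f$ is given by

$$
\hat\psi(U,V,\kappa)=\int_0^\infty\!\!\int_0^\infty J_0\big(\kappa\sqrt{U'V'}\big)\,\hat f(U-U',V-V',\kappa)\,dU'dV'. \tag{42}
$$

Since $|J_0|\le1$, the function $\hat\psi$ and its $U,V$ derivatives also decrease rapidly. Moreover, $\partial_\zeta^j\mathcal J(\kappa z)=O(\kappa^{2j})$. The inverse transform $\psi$ is therefore smooth on $\zeta\ge0$, and each of its derivatives is bounded by finitely many derivatives of $f$. Eq. (42) also gives the support property used in section 3.

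For uniqueness, write $U=T+X$ and $V=T-X$. A smooth solution of $\mathcal P\psi=0$ obeys

$$
\partial_T\big[z^{2\Delta-1}(\psi_T^2+\psi_X^2+\psi_z^2)\big]=2\partial_X\big(z^{2\Delta-1}\psi_T\psi_X\big)+2\partial_z\big(z^{2\Delta-1}\psi_T\psi_z\big). \tag{43}
$$

Integrate this over the part $z\ge0$ of a backward light cone. There is no flux through $z=0$, and energy can only leave through the surface of the cone. A solution which vanishes in the early part of the cone therefore vanishes throughout it.

The backward cone of a point of $\mathcal D$ stays in the exterior. The conformal metric $y^2\bar g$ is smooth on $0\le y\le1$, is independent of $\tau$ and $\varphi$, and has $\tau$ as a time function. Hence $|d\varphi/d\tau|$ is bounded along causal curves, and the cone meets $\tau\ge0$ in a compact set, including its boundary points at $y=0$. Applying (43) in chart (8) or (10), we conclude that a solution which vanishes for $\tau<1/3$ vanishes on the whole cover of $\mathcal D$.
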